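\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\mathrm{Cov}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}

\title[Contact process on the preferential attachment graph]{Exact density and exponential lifetime for the contact process on the preferential attachment graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the contact process with infection rate $\lambda$ on the preferential attachment graph with $n$ vertices and degree exponent $2+1/\psi$. Can estimated the density of infected sites up to constant factors, for small $\lambda$ and up to time $\exp(c\lambda^2n/(\log n)^{1/\psi})$. We show that for every $\lambda>0$ the extinction time is exponential in $n$, and that at any diverging time before extinction the density is close to the survival probability $\rho(\lambda)$ on the P\'olya-point graph. As $\lambda\to0$, we prove that $\rho(\lambda)\sim C_*\lambda^{1+2/\psi}|\log\lambda|^{-1/\psi}$ for a constant $C_*$, and that the logarithm of the extinction time is of order $\lambda\rho(\lambda)n$.
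\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to determine the height and the length of the metastable plateau of the contact process on the preferential attachment graph.

In the contact process on a locally finite multigraph, each vertex is infected or healthy. An infected vertex recovers at rate $1$ and transmits the infection along each of its edges at rate $\lambda>0$, see \cite{L}. We write $\xi^A_t$ for the set of vertices infected at time $t$ when $A$ is infected at time $0$, and $\xi_t$ when all vertices are infected at time $0$. The extinction time of $(\xi_t)$ on a finite graph $G$ is denoted by $\tau_G$.

Let $G_n$ be the sequential preferential attachment graph with parameters $m\ge1$ and $\alpha\in[0,1)$, defined in Section~2. Put $\psi=(1-\alpha)/(1+\alpha)$ and $\tau_n=\tau_{G_n}$. Berger, Borgs, Chayes and Saberi \cite{BBCS1} proved that the infection started from a typical vertex survives for a stretched exponential time with probability $\lambda^{\Theta(1)}$. Can \cite[Theorem 1.1]{Can} sharpened this: for small $\lambda$, with probability tending to one (w.h.p.),
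\begin{equation}\label{can}
c\lambda^{1+\frac2\psi}|\log\lambda|^{-\frac1\psi}\le\frac{|\xi_{t_n}|}{n}\le C\lambda^{1+\frac2\psi}|\log\lambda|^{-\frac1\psi}
\quad\text{if } t_n\to\infty,\ t_n\le\exp\Big(\frac{c\lambda^2n}{(\log n)^{1/\psi}}\Big).
\end{equation}
He also obtained the same two bounds for the probability $\rho(\lambda)$ that the infection started from the root survives forever on the P\'olya-point graph, the local limit of $G_n$.

Our first result identifies the density and removes the restrictions on $\lambda$ and on $t_n$.

\begin{theo}\label{td}
Let $m\ge1$, $\alpha\in[0,1)$ and $\lambda>0$. For every sequence $t_n\to\infty$,
\[
\frac{|\xi_{t_n}|}{n}-\rho(\lambda)\,\one(\tau_n>t_n)\longrightarrow0\quad\text{in probability.}
\]
\end{theo}

The second result says how long this regime lasts.

\begin{theo}\label{tt}
For every $\lambda>0$ there are positive constants $c(\lambda)$ and $C(\lambda)$ such that w.h.p. $e^{c(\lambda)n}\le\tau_n\le e^{C(\lambda)n}$. Moreover, there are positive constants $c$ and $C$, depending only on $m$ and $\alpha$, such that for each sufficiently small $\lambda$, w.h.p.
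\begin{equation}\label{rate}
c\lambda^{2+\frac2\psi}|\log\lambda|^{-\frac1\psi}\le\frac{\log\tau_n}{n}\le C\lambda^{2+\frac2\psi}|\log\lambda|^{-\frac1\psi}.
\end{equation}
\end{theo}

The third result replaces the two constants in \eqref{can} by a single one.

\begin{theo}\label{tc}
There is $C_*=C_*(m,\alpha)\in(0,\infty)$, given by \eqref{cstar} below, such that
\[
\rho(\lambda)\sim C_*\,\lambda^{1+\frac2\psi}|\log\lambda|^{-\frac1\psi}\qquad\text{as }\lambda\to0.
\]
\end{theo}

Thus, for small $\lambda$, the density converges to $\rho(\lambda)$ at all diverging times up to $\exp(c\lambda\rho(\lambda)n)$, and only the value of $c$ in this bound can be improved. We do not prove that $n^{-1}\log\tau_n$ converges, and we have no closed form for $C_*$.

Related results are known for other scale-free graphs. For the configuration model, following Chatterjee and Durrett \cite{CD}, the order of the density was found in \cite{MVY} and exponential survival was proved in \cite{MMVY}. Random hyperbolic graphs are treated in \cite{LMSV}, where the density is also identified with a survival probability, and other geometric graphs in \cite{GG}. Jahnel, L\"uchtrath and M\"onch \cite{JLM} proved for general locally convergent graphs that the density is at most the survival probability on the limit, which is the easy half of Theorem~\ref{td}. To our knowledge \eqref{can} is the best earlier result for $G_n$, and neither \eqref{rate} nor Theorem~\ref{tc} has a known analogue for these other models.

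We now comment on the proofs. The relevant vertices, called hubs, have degree of order $\lambda^{-2}|\log\lambda|$, as in \cite{Can}.

For the lower bound on $\tau_n$ we use the idea of Cranston, Mountford, Mourrat and Valesin \cite{CMMV} and of Schapira and Valesin \cite{SV} that a fast coupling makes mean extinction times almost supermultiplicative. The inequality of \cite{SV} requires $\lambda>\lambda_c(\mathbb Z)$. A covariance argument gives a coupling bound for every $\lambda$, in terms of the diameter. We apply the resulting product inequality at every hub of a spanning tree. Most hubs have few generations of hubs below them, so the average loss is $O(|\log\lambda|)$ per hub, instead of the $\log n$ that the diameter of $G_n$ would give.

For the upper bound we show that the graph without its hubs is subcritical in an $\ell^2$ sense. We then estimate, by Jensen's inequality, the probability that no hub is reinfected.

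For Theorem~\ref{tc} we use that a star with $s\lambda^{-2}|\log\lambda|$ leaves holds the infection for a time $\lambda^{-s+o(1)}$, see Huang and Durrett \cite{HD}. The hubs should therefore behave like the sites of a contact process with recovery rates $\lambda^{s}$. We prove this comparison in both directions, by turning harmonic functions of the second process into sub- and supermartingales for the first. The remaining errors are absorbed by the scale invariance of the graph around a hub.

Section~2 contains the definitions and the general tools. Theorems~\ref{tc}, \ref{td} and \ref{tt} are proved in Sections~3, 4 and 5. The appendix contains a counting lemma for the P\'olya-point graph.

\section{Preliminaries}
\subsection{Construction of the random graph and notation}
Put $\beta=1/\psi\ge1$ and $\chi=\beta/(1+\beta)\in[1/2,1)$. The graph $G_n$ has vertices $1,\dots,n$. Vertex $2$ sends $m$ edges to vertex $1$. Each later vertex sends $m$ edges, one after the other, to earlier vertices chosen with probability proportional to their current degree plus $m(\beta-1)$. We use the following form of the P\'olya urn representation.

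\begin{theo}[{\cite[Theorem 2.1]{BBCS2}; see \cite{Can,GHHR} for $m=1$}]\label{urn}
Let $B_1=1$, and let $B_j$, $j\ge2$, be independent Beta variables with parameters $m\beta$ and $m((1+\beta)(j-1)-1)$. Then $G_n$ can be realized so that, given $(B_j)$, the edges are independent and each edge sent by $k$ ends at $j<k$ with probability $B_j\prod_{j<l<k}(1-B_l)$.
\end{theo}

The P\'olya-point graph is a random tree $T$ with root $o$. Each vertex $v$ has a position $y_v\in(0,1]$, and each vertex other than $o$ has type $\tL$ or $\tR$. (Our $y_v$ is $x_v^\psi$ in the notation of \cite{BBCS2,Can}.) The root satisfies $\pp(y_o\le y)=y^{1+\beta}$. Given its type and position, a vertex $v$ independently receives the following.
\begin{itemize}
\item A Gamma variable $\gamma_v$ with scale $1$, whose shape is $m\beta+1$ if $v$ has type $\tL$ and $m\beta$ otherwise.
\item Children of type $\tL$, in number $m-1$ if $v$ has type $\tR$ and $m$ otherwise. Their positions are i.i.d. with density $\beta y^{\beta-1}y_v^{-\beta}$ on $(0,y_v)$.
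\item Children of type $\tR$, at the points of a Poisson process of intensity $\gamma_v/y_v$ on $[y_v,1]$.
\end{itemize}

\begin{theo}[{\cite{BBCS2}; in this form \cite[model (D)]{GHHR}}]\label{loc}
Give vertex $k$ of $G_n$ the position $(k/n)^{1-\chi}$. Let $f$ be a bounded function of a rooted ball of fixed radius and of its positions, almost surely continuous at $(T,o)$. Then $n^{-1}\sum_vf(G_n,v)\to\E f(T,o)$ in probability.
\end{theo}

Constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $m$ and $\alpha$. For $\lambda\le1/14$ we put
\[
L=|\log\lambda|,\qquad Y=\lambda^{-2}L,\qquad \sigma=\frac1{2+2\beta},\qquad D=\lambda^{\sigma-2},\qquad \eps_0=\frac{\sigma}{50}.
\]
In this notation the quantities in Theorem~\ref{tc} and in \eqref{rate} are $\lambda Y^{-\beta}$ and $\lambda^2Y^{-\beta}$. Note also that $D^{-1-\beta}=\lambda^{2\beta+3/2}$.

\subsection{Preliminary results on the random graph}
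The moments of the Beta law give $\E B_j=\chi/j+O(j^{-2})$, $\E B_j^2\le Cj^{-2}$ and
\begin{equation}\label{mom}
\E\prod_{j<l\le k}(1-B_l)^s=(j/k)^{s\chi}e^{O(1/j)}
\end{equation}
for $s\in\{1,2\}$, and also for $s=-1$ if $j\ge2$.

The \emph{parent} of $k\ge2$ is the endpoint of its first edge. This defines a spanning tree of $G_n$ with root $1$. We may realize the parent of $k$ as $\max\{j<k:I_{k,j}=1\}$, where given $(B_j)$ the $I_{k,j}$ are independent Bernoulli$(B_j)$ variables. Scanning $j=k-1,k-2,\dots$ shows that, given $(B_j)$, the events that $j$ is an ancestor of $k$ are independent over $j<k$, with probabilities $B_j$.

Fix $\delta\le1/2$ and let $N=\lfloor\delta n\rfloor$. By \eqref{mom}, $\prod_{N<l\le n}(1-B_l)\to\delta^\chi$ in $L^2$. Hence w.h.p.
\begin{equation}\label{leaves}
\#\{k\in(N,n]:\text{the parent of }k\text{ is at most }N\}\ge\delta^\chi n/4.
\end{equation}

\begin{lem}\label{ltree}
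In the spanning tree restricted to $\{1,\dots,N\}$, let $c_j$ be the number of children of $j$. Let $W_j=\sum_k2^{d(j,k)}$, where $d$ is the tree distance and $k$ runs over $j$ and its descendants. Put $X_j=(1+c_j)\log(eW_j)$. Then w.h.p. as $N\to\infty$, we have $\sum_{j\le N}X_j\le CN$ and the tree has diameter at most $C\log N$.
\end{lem}
\begin{proof}
Given $(B_l)$, the variable $c_j$ is a sum of independent indicators. By \eqref{mom}, its conditional mean has $L^2$ norm at most $\sum_{j<k\le N}Cj^{-1}(j/k)^\chi\le C(N/j)^{1/2}$. Hence $\E c_j^2\le CN/j$. The description of the ancestors gives
\[
\E W_j=1+\sum_{j<k\le N}2\,\E B_j\prod_{j<l<k}(1+\E B_l)\le C(N/j)^2.
\]
The case $j=1$ and Markov's inequality bound the diameter. We also get $\|\log(eW_j)\|_6\le C\log(eN/j)$, so $\sum_j\E X_j^{3/2}\le CN$ by H\"older's inequality.

Let $K=\log N$. The sum of those $X_j$ that exceed $K$ has mean $o(N)$. The sum $U$ of the other $X_j$ has mean at most $CN$. A vertex with a descendant at distance at least $2K$ does not contribute to $U$, so changing the parent of one vertex changes $U$ by at most $CK^2$. The families $(B_j,(I_{k,j})_k)$ are independent over $j$. Resampling the $j$-th family changes only the parents of the old and new children of $j$. By the Efron--Stein inequality, $\mathrm{Var}\,U\le CK^4\sum_j\E c_j^2=o(N^2)$.
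\end{proof}

In $T$, the moments of the Poisson and Gamma laws give, for every $k\ge1$,
\begin{equation}\label{degtail}
\pp(\deg v>d\mid y_v)\le C_k(dy_v)^{-k}.
\end{equation}
Integrating gives $\pp(\deg o>d)\le Cd^{-1-\beta}$.

\begin{lem}\label{ldeg}
Fix $d\ge2$. Let $M_d$ be the set of vertices of $G_n$ of degree larger than $d$. Let $Z_d$ be the set of vertices that lie in $M_d$ or send at least two edges to $M_d$. Then w.h.p. $\sum_{v\in M_d}\deg v\le Cnd^{-\beta}$ and $|Z_d|\le Cnd^{-1-\beta}\log d$.
\end{lem}
\begin{proof}
The degrees of $G_n$ sum to $2m(n-1)$, and $\E\deg o=m+m\beta\,\E(1/y_o-1)=2m$. Theorem~\ref{loc}, applied to the vertices outside $M_d$, shows that $n^{-1}\sum_{M_d}\deg v$ tends to $\E[\deg o;\deg o>d]\le Cd^{-\beta}$. By \eqref{degtail}, given $y_o$, each $\tL$-child of $o$ has degree larger than $d$ with probability at most $C(dy_o)^{-\beta}$. The probability that two of them do is at most $C\int_0^1\min(1,(dy)^{-2\beta})y^\beta dy\le Cd^{-1-\beta}\log d$. Apply Theorem~\ref{loc} again.
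\end{proof}

The \emph{$\tR$-family} of a vertex of $T$ consists of that vertex and of its descendants through $\tR$-children only. If the vertex has position $y$, the mean density $\nu(y')$ of the other members solves $\nu(y')=\E\gamma/y+m\beta\int_y^{y'}\nu(u)u^{-1}du$. Therefore
\begin{equation}\label{fam}
\nu(y')\le Cy^{-1}(y'/y)^{m\beta}.
\end{equation}

\subsection{Graphical construction and coupling}
We build all processes from Poisson recovery marks of rate $1$ on vertices and Poisson arrows of rate $\lambda$ on directed edges, see \cite{L}. We write $(x,s)\to(y,t)$ if an infection path joins these two points, and $\xi(v)=\one(v\in\xi)$. Union bounds over the arrows of a path are evaluated by the Mecke formula, using that the pieces between these arrows occupy disjoint time intervals.

We use three standard facts. First, by time reversal, $|\xi_t|$ has the law of $\sum_v\one(\xi^v_t\ne\varnothing)$. Second, $\pp(\tau_G>kt)\le\pp(\tau_G>t)^k$, whence
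\begin{equation}\label{attr}
\pp(\tau_G\le t)\le t/\E\tau_G .
\end{equation}
Third, the process started from one vertex survives if and only if it infects infinitely many vertices, up to a null event. Indeed, the durations of the first infections of distinct vertices are independent exponential variables.

\begin{lem}\label{lfirst}
Fix $\eta>0$ and call a vertex of $T$ a \emph{target} if its position is at most $\eta$. For $w$ of type $\tL$, with parent $w^-$, let $A_w$ be the event that $\xi^o$ infects $w$ without having infected a target earlier. Then
\begin{equation}\label{first}
\E\sum_w\one(A_w)\,(\eta/y_{w^-})^\beta\le1 .
\end{equation}
Moreover, almost surely on survival, a target is infected.
\end{lem}
\begin{proof}
The event $A_w$ does not depend on $y_w$ or on the descendants of $w$, and it implies $y_{w^-}>\eta$. Given $A_w$ and $y_{w^-}$, the vertex $w$ is thus a target with probability $(\eta/y_{w^-})^\beta$. At most one target satisfies $A_w$, which proves \eqref{first}. As positions are at most $1$, only finitely many $A_w$ occur. If no target is infected, each infected vertex belongs to the $\tR$-family of $o$ or of such a $w$. These families are finite by \eqref{fam}.
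\end{proof}

For a finite graph with vertex set $V$, let $\kC[s,t]$ be the following event: for all $x,y\in V$, if $(x,s)\to V\times\{t\}$ and $V\times\{s\}\to(y,t)$, then $(x,s)\to(y,t)$. On this event, every process started at time $s$ is at time $t$ either empty or equal to the one started from $V$. If the event holds for a subinterval of $[s,t]$, then it holds for $[s,t]$.

\begin{lem}\label{lcoup}
Let $G$ have $n\ge2$ vertices and diameter at most $d\in\mathbb N$. Put $p=(\lambda\wedge\frac1{14})^{2d}$, $K=\lceil n^8p^{-2}\rceil$ and $t_0=dK$. Then $\pp(\kC[0,kt_0]^c)\le4^{-k}$ for all $k\in\mathbb N$.
\end{lem}
\begin{proof}
The argument is a version of the classical square-root bound on the total influence of a monotone event. By independence it suffices to take $k=1$. Let $E_{i,u,v}=\{(u,(i-1)d)\to(v,id)\}$. Moving along a geodesic, one edge per unit of time, shows that $\pp(E_{i,u,v})\ge p$. The variables $g_i=\sum_{u,v}\one(E_{i,u,v})$ are independent, with values in $[0,n^2]$.

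Fix $x,y$ and let $f=\one((x,0)\to(y,t_0))$. Let $b$ be the probability that the pair $x,y$ violates $\kC[0,t_0]$. Condition on the graphical construction outside $[(i-1)d,id]$. By the Harris inequality, $f$ has nonnegative conditional covariance with each $\one(E_{i,u,v})$. Suppose that $(x,0)\to(u,(i-1)d)$ and $(v,id)\to(y,t_0)$ for some $u,v$. Then $E_{i,u,v}$ implies $f=1$, so this covariance equals $\pp(E_{i,u,v})$ times the conditional probability that $f=0$. Since $g_i$ is independent of the conditioning, $\cov(f,g_i)\ge pb$. By the Cauchy--Schwarz inequality,
\[
Kpb\le\cov\Big(f,\sum_{i\le K}g_i\Big)\le n^2\sqrt K/4 .
\]
Thus $b\le1/(4n^2)$, and we sum over $x$ and $y$.
\end{proof}

The next lemma follows from the coupling by the argument of \cite{SV}.

\begin{lem}\label{lprod}
Let $\lambda\le1/14$ and let $G$ be a tree with $n$ vertices and diameter at most $d\in\mathbb N$. If $G^1,\dots,G^r$ are disjoint subtrees, $r\ge1$, then
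\[
\log\E\tau_G\ge\sum_{i=1}^r\log\E\tau_{G^i}-Cr(\log n+dL).
\]
\end{lem}
\begin{proof}
We may assume $n\ge2$. Let $t=nt_0$ and $q=\pp(\tau_G\le2t)$. By requiring no arrow, and a recovery at each vertex, during $[0,1]$, we get $q\ge4^{-n}$. On $\kC[(i-1)t,it]\cap\{\tau_G>it\}$ the process agrees, from time $it$ on, with the one started from full occupancy at time $(i-1)t$. So $\pp(it<\tau_G\le(i+1)t)\le q+4^{-n}\le2q$, and $\pp(\tau_G\le it)\le2qi$. If $q\le1/8$, taking $i=\lfloor1/(4q)\rfloor$ gives $\E\tau_G\ge1/(8q)$. This also holds if $q>1/8$, since $\E\tau_G\ge1$. Finally $q\le\prod_i(2t/\E\tau_{G^i})$ by independence and \eqref{attr}.
\end{proof}

\subsection{Contact process on star graphs}
Exponential supermartingales on stars were used in \cite{CD,HD}. We need the following pointwise version, in which $\kL$ denotes the generator.

\begin{lem}\label{lstar}
Let $0<\lambda,\theta\le\eps\le1/14$. Consider a star with center $v$ and $\ell$ leaves, where $x:=\lambda^2\ell\ge2/(\eps\theta)$. Let $a=(1-\theta)\lambda$ and $f(\xi)=\theta^{\xi(v)}(1+a)^{-k}$, where $k$ is the number of infected leaves. Then
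\[
-xf\,\xi(v)\le\kL f\le\big(e^{-(1-7\eps)x}-f\big)\xi(v).
\]
\end{lem}
\begin{proof}
If $\xi(v)=0$, then $\kL f/f=ka+\lambda k(\theta-1)=0$. If $\xi(v)=1$, then
\[
\frac{\kL f}f+1=\frac{1-\theta}{1+a}\big((1+a+\lambda)\lambda k-x\big)+\frac1\theta ,
\]
which gives the lower bound. If $\lambda k\le(1-3\eps)x$, the right side is at most $-\eps x/2+1/\theta\le0$. Otherwise, since $\log(1+a)\ge(1-2\eps)\lambda$,
\[
\kL f+f\le(1+2\eps\lambda k)e^{-(1-2\eps)\lambda k}\le e^{-(1-4\eps)\lambda k}\le e^{-(1-7\eps)x}.\qedhere
\]
\end{proof}

Let $\lambda\le1/14$, start the process on the star from $\{v\}$, and let $\Theta_t$ be the time for which $v$ is infected during $[0,t]$. If $x\ge400$, take $\eps=1/14$ and $\theta=28/x$. Then $f(\xi^v_t)-e^{-x/2}\Theta_t$ is a supermartingale. Stopping it at extinction or when $\Theta_t=s$ gives
\begin{equation}\label{occ}
\pp(\Theta_\infty<s)\le400/x+se^{-x/2},
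\end{equation}
and this is trivial for $x<400$. In particular
\begin{equation}\label{startime}
\E\tau_{\mathrm{star}}\ge c\,e^{\lambda^2\ell/2}.
\end{equation}
If $w$ is a further neighbor of $v$, we may take for $s$ an independent exponential variable of rate $\lambda$. Treating $x\ge4L$ and $x<4L$ separately, we obtain
\begin{equation}\label{pass}
\pp(\xi^v\text{ never infects }w)\le CY/(1+\ell).
\end{equation}

We turn to graphs in which all stars are too small to sustain the infection. Fix $\eps\le\eps_0$ and put $\Lambda=\lambda^{-11\eps}$. Call a finite multigraph \emph{tame} if
\begin{itemize}
\item its edges can be oriented so that all out-degrees are at most $m$, and
\item it contains vertex-disjoint stars, each with at most $\eps Y$ leaves, such that every vertex meets at most $D$ edges that are not edges of these stars.
\end{itemize}
Let $P_s(u,w)=\pp(w\in\xi^u_s)$. Let $Q_s$ be the same matrix when only the edges of the stars are kept. It is block diagonal, and $Q_s(u,u)=e^{-s}$ if $u$ is in no star. We write $\|\cdot\|$ for the $\ell^2$ norm and the associated operator norm.

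\begin{lem}\label{ltame}
If $\lambda$ is small enough, depending on $\eps$, then every tame graph $G$ satisfies
\[
\int_0^\infty(1+s)\|Q_s\|\,ds\le\frac\Lambda2,\qquad\int_0^\infty(1+s)\|P_s-Q_s\|\,ds\le\lambda^\eps,\qquad\int_0^\infty(1+s)\|P_s\|\,ds\le\Lambda,
\]
and $\pp(\tau_G>2k\Lambda)\le|G|\,2^{-k}$ for all $k\in\mathbb N$.
\end{lem}
\begin{proof}
Consider the star with $\ell=\lfloor\eps Y\rfloor$ leaves, and let $g(s)=\pp(\tau_{\mathrm{star}}>s)$. With probability at least $1/2$ the center has a recovery mark in $[L,L+1]$; let $r$ be the first one. A path crossing $[0,2L+1]$ is at some leaf at time $r$. Before $r$, this leaf has either no recovery mark in $[r-L,r]$, or an incoming arrow after its last recovery mark. This has probability at most $2\lambda$. The symmetric condition must hold after $r$. By independence of the leaves,
\[
1-g(2L+1)\ge\tfrac12(1-4\lambda^2)^\ell\ge\tfrac12\lambda^{5\eps}.
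\]
Iterating gives $\int(1+s)g(s)ds\le CL^2\lambda^{-10\eps}$.

Let $\phi(s)=e^{-s}$. On a star with at most $\ell$ leaves, decompose a path at its first and last visits to the center. The entries of $Q_s$ are at most $g$ from the center to itself, $\lambda\,g*\phi$ between the center and a leaf, and $\phi\one(u=w)+\lambda^2\phi*g*\phi$ between leaves $u,w$. Hence
\[
\|Q_s\|\le\big(\phi+g+\lambda\sqrt\ell\,g*\phi+\lambda^2\ell\,\phi*g*\phi\big)(s).
\]
The weight $1+s$ is submultiplicative and $\lambda^2\ell\le L$, so the first bound follows.

Let $A$ be the adjacency matrix of the edges outside the stars. Using the orientation, $A$ is the sum of a matrix with row sums at most $m$ and column sums at most $D$, and of its transpose. So $\|A\|\le2\sqrt{mD}$ by the Schur test. A union bound over the arrows that a path uses on these edges gives, entrywise,
\[
0\le P_s-Q_s\le\sum_{k\ge1}\big(Q*(\lambda AQ)^{*k}\big)_s .
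\]
The second integral is therefore at most $\Lambda\sum_{k\ge1}(2\sqrt m\,\Lambda\lambda^{\sigma/2})^k\le\lambda^\eps$, because $\sigma\ge50\eps$. The third bound follows. It implies $\|P_{s_0}\|\le1/2$ for some $s_0\le2\Lambda$. Since $P_{s+t}\le P_sP_t$ entrywise, $\pp(\tau_G>ks_0)\le\langle\one,P_{s_0}^k\one\rangle\le|G|2^{-k}$.
\end{proof}

\section{Proof of Theorem \ref{tc}}
\subsection{The constant}
In this section we multiply all positions by $Y$ and write $z_v=Yy_v$. The rules that generate children keep their form, with the $\tR$-children now lying in $[z_v,Y]$.

For $t>0$, let $T^t$ be the tree generated by these rules from a root of type $\tL$ at position $t$, but with $\tR$-children on the whole of $[z_v,\infty)$. It does not depend on $\lambda$. Multiplying its positions by $c$ gives a copy of $T^{ct}$. Let $T^t_\lambda$ be the component of the root among the vertices with $z_v\le Y$. It has the law of the subtree of $T$ formed by an $\tL$-vertex at position $t$ and its descendants. Let $\pi_\lambda(t)$ be the survival probability from the root on $T^t_\lambda$.

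The \emph{strength} of $v$ is $s_v=\gamma_v/z_v$. Almost surely, each fixed $v\in T^t$ has $(s_v+o(1))Y$ children in $T^t_\lambda$ as $\lambda\to0$. For $\eta<t$, the \emph{targets} are now the vertices with $z_v\le\eta$.

Let $F$ be a finite subtree of $T^t$ containing the root. Consider the contact process on $F$, started from the root, with infection rate $p$ and with recovery rate $p^{s_v}$ at $v$. Let $h_{F,\eta}(p)$ be the probability that it infects a target. By Cramer's rule this is a ratio of finite linear combinations of real powers of $p$. Being bounded, it converges as $p\to0$. Define
\begin{equation}\label{cstar}
\Phi_\eta(t)=\E\Big[\sup_F\lim_{p\to0}h_{F,\eta}(p)\Big],\qquad\Phi(t)=\inf_{\eta<t}\Phi_\eta(t),\qquad C_*=m\beta(1+\beta)\int_0^\infty\Phi(t)\,t^{\beta-1}dt .
\end{equation}
By scaling, replacing every $s_v$ by $s_v/c$ turns $\Phi_\eta(t)$ into $\Phi_{c\eta}(ct)$. In particular $\Phi$ is nonincreasing.

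\subsection{Comparison with a process on the hubs}
Let $F$ be any finite rooted tree in which some vertices, other than the root, are called targets. To each non-target $v$ attach a finite tree $S_v$ that meets $F$ only at $v$. The trees $S_v$ are disjoint, and $G$ denotes the union of $F$ and all $S_v$.

The \emph{reduced process} is the contact process on $F$ with infection rate $p$, recovery rate $\delta_v>0$ at each non-target $v$, and $\delta_v=0$ at targets. Let $h_0$ be the probability that it infects a target when started from the root.

\begin{lem}\label{lcomp}
Start the contact process on $G$ from the root.

\emph{(i)} Let $\lambda\le\eps\le1/14$ and $\lambda|F|\le1$. Suppose that each $S_v$ is a star with center $v$ and $x_v/\lambda^2$ leaves, where $2/\eps^2\le x_v\le X$. If $\delta_v\ge2e^{-(1-7\eps)x_v}$ and $4p(2+X|F|)\le\lambda$, then a target is infected with probability at least $(1-\eps)h_0$.

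\emph{(ii)} Let the infection rate be $\mu$ on the edges of $F$ and $\lambda$ elsewhere. Suppose that $2\mu|F|\le\kappa\le1$, $p\ge2\mu/\kappa$ and $\delta_v\le\frac\kappa2\E\exp(-\kappa\tau_{S_v})$. Then a target is infected with probability at most $h_0$.
\end{lem}
\begin{proof}
We may suppress the recoveries at targets. For $g\in[0,1]^F$, let $h(g)$ be the probability that the reduced process infects a target when each $v$ is initially infected with probability $g_v$, independently. The function $h$ is multilinear and nondecreasing. For each ordered pair $(u,v)$ of neighbors in $F$, put $\Delta_{uv}=(1-g_v)\,\partial_vh|_{g_u=1}\ge0$. On $\{0,1\}^F$ the function $h$ is harmonic for the reduced process. Averaging this property gives
\begin{equation}\label{harm}
\sum_v\delta_vg_v\,\partial_vh=p\sum_{(u,v)}g_u\Delta_{uv}.
\end{equation}
We will substitute $g_v=\xi(v)$ at targets, and a function of $\xi\cap S_v$ at the other vertices. Each transition on $G$ then changes at most one $g_v$. Hence $\kL\Psi(g)=\sum_v\partial_v\Psi\,\kL g_v$ for every multilinear $\Psi$. Let $n_v$ be the number of infected neighbors of $v$ in $F$.

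(i) Take $g_v=1-f_v$, where $f_v$ is the function of Lemma~\ref{lstar} on $S_v$ with $\theta=\eps$. Then $g_v\ge\xi(v)/2$. When $\xi(v)=0$, an infection of $v$ increases $g_v$ by at least $(1-\eps)(1-g_v)$. Together with Lemma~\ref{lstar}, this gives, for all $v\in F$,
\[
\kL g_v\ge\tfrac\lambda2n_v(1-g_v)-\delta_vg_v\qquad\text{and}\qquad-g_v\le\kL g_v\le X(1-g_v).
\]
Since $(1-g_v)\partial_vh\ge g_u\Delta_{uv}$, the first inequality and \eqref{harm} give
\[
\kL h\ge\sum_{(u,v)}\big(\tfrac\lambda4\xi(u)-pg_u\big)\Delta_{uv}.
\]
Since $\Delta_{uv}$ is multilinear and nonnegative on $[0,1]^F$, the second pair of inequalities gives $\kL\Delta_{uv}\ge-X|F|\Delta_{uv}$.

If $\xi(u)=0$, then $g_u$ is at most $\lambda$ times the number of infected leaves of $S_u$. So $\kL\xi(u)\ge g_u-2\xi(u)$ in all cases. As $\Delta_{uv}$ does not depend on $g_u$,
\[
\kL\Big(h+p\sum_{(u,v)}\xi(u)\Delta_{uv}\Big)\ge\sum_{(u,v)}\xi(u)\Delta_{uv}\Big(\frac\lambda4-p(2+X|F|)\Big)\ge0 .
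\]
This bounded submartingale starts from at least $(1-\eps)h_0$. It equals $0$ at extinction and $1$ once a target is infected. Optional stopping proves (i).

(ii) Take $g_v=1-\E\exp(-\kappa\tau)$, where $\tau$ is the extinction time on $S_v$ started from $\xi\cap S_v$. Then $g_v\ge\frac\kappa2\xi(v)$ and $1-g_v\ge2\delta_v/\kappa$. The transitions inside $S_v$ contribute $-\kappa(1-g_v)\one(\xi\cap S_v\ne\varnothing)$ to $\kL g_v$. Therefore, for all $v\in F$,
\[
\kL g_v\le-\delta_vg_v-\tfrac\kappa2\xi(v)(1-g_v)+\mu n_v(1-g_v).
\]
Also $(1-g_v)\partial_vh\le h|_{g_u=g_v=1}-h=\Delta_{uv}+(1-g_u)\partial_uh$. With \eqref{harm} we obtain
\[
\kL h\le\sum_{(u,v)}\big(\mu\xi(u)-pg_u\big)\Delta_{uv}+\Big(\mu|F|-\frac\kappa2\Big)\sum_u\xi(u)(1-g_u)\partial_uh\le0 .
\]
So $h$ is a nonnegative supermartingale. It starts from at most $h_0$ and equals $1$ once a target is infected.
\end{proof}

\subsection{Hubs in the P\'olya-point graph}
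Fix $\eps\le\eps_0$ and $\eta>0$. A \emph{hub} is a target or a vertex with $s_v\ge\eps/2$. Given its position $z$, a vertex is a hub with probability at most $Ce^{-cz}$. Here and in the next lemma, constants may depend on $\eps,\eta,R,k$.

The \emph{stopped} tree is obtained by deleting all descendants of targets. A vertex is \emph{large} if it is a non-hub of degree greater than $D$. The first $R$ generations of the stopped tree are \emph{regular} if, among them, every non-hub has degree at most $\eps Y$ and every non-target has at most $D/2$ large children.

\begin{lem}\label{lcount}
Consider the stopped tree descending from a vertex at position $z\in(\eta,Y]$, with the cut-off at $Y$, and let $R,k\in\mathbb N$.
\begin{itemize}
\item[(i)] The mean number of vertices in generations $0,\dots,R$ is at most $CL^RY/z$. The mean number of hubs in generations $1,\dots,R$ is at most $CL^Rz^{-\beta}$.
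\item[(ii)] The mean number of hubs in the $\tR$-family of the initial vertex is at most $Ce^{-cz}$.
\item[(iii)] The first $R$ generations are regular with probability at least $1-C\lambda^k$.
\end{itemize}
Consider next the stopped tree $T^t$, without cut-off, and let $j(v)$ be the distance from $v$ to the nearest target.
\begin{itemize}
\item[(iv)] Almost surely, for each non-target $v$, we have $j(v)<\infty$ and only finitely many hubs are at distance less than $j(v)$ from $v$.
\end{itemize}
\end{lem}

The proof is in the appendix. In a regular tree, every forest of non-hubs from the first $R$ generations is tame. Indeed, orient the edges towards the root, and take as stars the large vertices of the forest together with their non-large children in it. The root of a component lies in no star unless it is large.

Let $u_0,\dots,u_d$ be a geodesic, with $u_0,\dots,u_{d-1}$ in such a forest. Start the infection from $u_0$ and restrict it to the forest. Then
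\begin{equation}\label{path}
\pp(\text{an infected vertex sends an arrow to }u_d)\le(\Lambda\lambda)^d .
\end{equation}
To see this, note that by Lemma~\ref{ltame} the infected vertex $u_0$ sends on average at most $\lambda\int P_s(u_0,u_0)ds\le\Lambda\lambda$ arrows to $u_1$, and use induction on $d$.

\subsection{Survival from a hub}
\begin{prop}\label{plow}
For $\lambda\le1/14$ and $t\le Y$ we have $\pi_\lambda(t)\ge1-Ct$. Moreover, $\liminf_{\lambda\to0}\pi_\lambda(t)\ge\Phi(t')$ whenever $t'>t$.
\end{prop}
\begin{proof}
For the first claim we may assume $t\le Y/2$. Let $w_0$ be the root and $w_{i+1}$ the first $\tL$-child of $w_i$. The number $\ell_i$ of $\tR$-children of $w_i$ is conditionally Poisson with mean at least $s_{w_i}Y/2$. Since $\E(1/\gamma_{w_i})=1/(m\beta)$ and $\E z_{w_i}=t\chi^i$, we get $\E[Y/(1+\ell_i)]\le Ct\chi^i$. By \eqref{pass}, all the $w_i$ are infected with probability at least $1-Ct$.

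For the second claim fix $\eps\le\eps_0$ and $\eta<t$. Whether a target of the stopped tree is reached, by a path avoiding the other targets, does not depend on its descendants. Applying the first claim below one such target gives
\[
\pi_\lambda(t)\ge(1-C\eta)\,\pp(\text{a target is infected}).
\]
Fix a realization of $T^t$ and a finite subtree $F$ of the stopped tree containing the root. Let $S_v$ be the star formed by $v$ and its $\tR$-children in $T^t_\lambda\setminus F$, so that $x_v\sim s_vL$. For small $\lambda$, Lemma~\ref{lcomp}(i) applies with $p=\lambda/L^2$ and $\delta_v=p^{(1-8\eps)s_v}$. Let $\lambda\to0$, take the supremum over $F$, and use Fatou's lemma and scaling. With $c=1/(1-8\eps)$ this gives
\[
\liminf_{\lambda\to0}\pi_\lambda(t)\ge(1-C\eta)(1-\eps)\,\Phi_{c\eta}(ct)\ge(1-C\eta)(1-\eps)\,\Phi(t'),
\]
as soon as $ct\le t'$. Let $\eta$ and $\eps$ tend to $0$.
\end{proof}

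For the converse we allow an extra branch. Let $\kB$ be an independent locally finite rooted tree whose law does not depend on $\lambda$. Attach its root as an additional child of the root of $T^t_\lambda$. Let $\hat\pi_\lambda(t)\ge\pi_\lambda(t)$ be the survival probability on the enlarged tree.

\begin{prop}\label{pup}
We have $\limsup_{\lambda\to0}\hat\pi_\lambda(t)\le\Phi(t')$ whenever $t'<t$.
\end{prop}
\begin{proof}
Fix $\eps\le\eps_0$, $\eta<t$ and $k\in\mathbb N$, and work in the stopped tree. We count the root as a hub, and no vertex of $\kB$ as a hub or a target. Let $\xi$ be the process started from the root.

\emph{Step 1: few hubs are visited.} Let $\mathcal N$ be the number of non-target hubs that are infected before any target is. Each of them is in the $\tR$-family of the root, or of a non-target $\tL$-vertex $w$ for which the event $A_w$ of Lemma~\ref{lfirst} occurs. By Lemma~\ref{lcount}(ii), given $A_w$ and $z_{w^-}$, the mean contribution of $w$ is at most
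\[
C\int_\eta^\infty z^{\beta-1}z_{w^-}^{-\beta}e^{-cz}dz\le Cz_{w^-}^{-\beta}.
\]
The proof of \eqref{first} applies unchanged to the present tree, with $z$ in place of $y$. Hence $\E\mathcal N\le C(\eps,\eta)$ uniformly in $\lambda$.

\emph{Step 2: a finite skeleton.} In $T^t$, let $\kH_0$ consist of the root. Obtain $\kH_{i+1}$ from $\kH_i$ by adding the hubs at distance less than $j(v)$ from some $v\in\kH_i$. These sets contain no target, and they are finite by Lemma~\ref{lcount}(iv). Let $F$ be a finite subtree of the stopped tree containing $\kH_k$ and, for each $v\in\kH_k$, a geodesic to a nearest target. Choose $R$ that exceeds the height of $F$ by at least $4+\max_{\kH_k}j(v)$.

Both $F$ and $R$ are independent of $\lambda$. So, by Lemma~\ref{lcount}, the following holds with probability tending to one as $\lambda\to0$: $F\subset T^t_\lambda$, and the first $R$ generations of the enlarged tree are regular and contain at most $\lambda^{-3}$ vertices and at most $\lambda^{-\eps/2}$ hubs. We fix such a tree. Until the end of Step~4, error terms may depend on the realization of $(T^t,\kB)$.

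Let $G$ be the component of the root in generations $0,\dots,R-1$, after deleting the hubs outside $F$. Let $\xi'$ be the process on $G$, started from the root, with extra arrows that raise the infection rate on the edges of $F$ to $\mu=\lambda^{1-12\eps}$. Let $\vartheta'$ be the first time at which $\xi'$ infects a target.

\emph{Step 3: long jumps.} A \emph{long jump} from $v\in\kH_k$ is an infection path, made of the original arrows, of the following form. It leaves $v$, travels through non-hubs of generation less than $R$, and then enters either a vertex of generation $R$ or a hub at distance at least $j(v)$ from $v$.

If $\xi$ survives, there is a first time $\vartheta$ at which it infects a vertex of generation $R$ or a hub outside $\kH_k$. Before $\vartheta$ we have $\xi\subset\xi'$. Consider a path that produces the infection at time $\vartheta$. If it contains no long jump, then it visits each of the sets $\kH_{i+1}\setminus\kH_i$, $0\le i\le k$, and so $\mathcal N>k$. Thus survival implies that $\mathcal N>k$, or that $\vartheta'<\infty$, or that a long jump starts before $\vartheta'$ from a vertex infected in $\xi'$.

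Whenever $v\in\kH_k$ is infected in $\xi'$, a target is infected within time $j(v)$ with probability at least $(c\mu)^{j(v)}$. So the mean time for which $v$ is infected before $\vartheta'$ is $O(\mu^{-j(v)})$. By \eqref{path}, arrows that start a long jump from $v$ occur at rate at most
\[
\lambda^{-\eps/2}(\Lambda\lambda)^{j(v)}+\lambda^{-3}(\Lambda\lambda)^{j(v)+4}\le2\lambda^{-\eps/2}(\Lambda\lambda)^{j(v)} .
\]
The continuation of such an arrow is independent of the past. Since $\Lambda\lambda/\mu=\lambda^\eps$ and $j(v)\ge1$, the third alternative has probability $O(\lambda^{\eps/2})$.

\emph{Step 4: the probability that $\vartheta'<\infty$.} For a non-target $v\in F$, let $S_v$ be its component in $G$ after deleting the edges of $F$. It consists of $v$ and of tame trees $T_u$ rooted at children $u$ of $v$. Let $t_1=\Lambda L^2$. We claim that
\begin{equation}\label{cut}
\pp(\tau_{S_v}\le2t_1+1)\ge\lambda^{s_v+o(1)} .
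\end{equation}
With probability at least $1/2$, there is a recovery mark at $v$ in $[t_1,t_1+1]$; let $r$ be the first one. A path crossing $[0,2t_1+1]$ is in some $T_u$ at time $r$. Then either a path inside $T_u$ crosses $[r-t_1,r]$ or $[r,r+t_1]$, or a path inside $T_u$ joins an arrow from $v$ to $u$ before $r$ to an arrow from $u$ to $v$ after $r$.

Given $r$, these events are independent for different $u$. By Lemma~\ref{ltame} applied to $T_u$, their probabilities satisfy
\[
q_u\le2\lambda^{-3}2^{-\lfloor L^2/2\rfloor}+\lambda^2\int_0^\infty sP_s(u,u)\,ds .
\]
This is at most $(1+o(1))\lambda^2$ if $u$ is not large, and at most $2\Lambda\lambda^2$ for each of the at most $D/2$ large children. Hence $\max q_u\to0$ and $\sum q_u\le(s_v+o(1))L$, which proves \eqref{cut}.

Take $\kappa=\lambda^{12\eps}$, so that $\kappa(2t_1+1)\le1$ for small $\lambda$. By \eqref{cut}, Lemma~\ref{lcomp}(ii) applies with infection rate $\lambda^{1-25\eps}$ and recovery rates $\lambda^{s_v+13\eps}$. Divide all rates of the reduced process by $\lambda^{13\eps}$, which only changes its time scale. The rates become $p=\lambda^{c}$ and $p^{s_v/c}$, where $c=1-38\eps$.

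Combining the four steps with the reverse Fatou lemma and scaling, we get
\[
\limsup_{\lambda\to0}\hat\pi_\lambda(t)\le C(\eps,\eta)/k+\Phi_{c\eta}(ct).
\]
Choose $\eps$ such that $ct\ge t'$. Let $k\to\infty$, and then take the infimum over $\eta$.
\end{proof}

\subsection{End of the proof}
Let $w$ be an $\tL$-child of $o$ in $T$. The pair $(y_o,y_w)$ has density $\beta(1+\beta)y_w^{\beta-1}$ on $\{y_w<y_o\}$. Thus $z_w$ has density
\begin{equation}\label{dens}
Y^{-\beta}\beta(1+\beta)\,t^{\beta-1}(1-t/Y),\qquad0<t<Y,
\end{equation}
and given $z_w=t$ the position $y_o$ is uniform on $[t/Y,1]$.

The root infects an $\tL$-child before its first recovery with probability $m\lambda/(1+m\lambda)$. Hence $\rho(\lambda)\ge\frac{m\lambda}{1+m\lambda}\E\pi_\lambda(z_w)$. The function $\Phi$ is continuous outside a countable set, so Proposition~\ref{plow} and Fatou's lemma give
\begin{equation}\label{rholow}
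\liminf_{\lambda\to0}\frac{\rho(\lambda)}{\lambda Y^{-\beta}}\ge C_* .
\end{equation}

For the upper bound take $\eps=\eps_0$, $\eta=1$, and $R$ such that $R(1-11\eps)>2\beta+2$. The position $z_o$ has density $(1+\beta)Y^{-1-\beta}z^\beta$ on $(0,Y)$. By Lemma~\ref{lcount}(ii), the probability that $o$ or one of its $\tR$-children is a hub is $O(Y^{-1-\beta})$. The probability that $\deg o>D$ is $O(\lambda^{2\beta+3/2})$. Using also Lemma~\ref{lcount}(iii), we may discard these two events, and assume that the first $R$ generations are regular, at a cost $o(\lambda Y^{-\beta})$.

Restrict $\xi^o$ to the non-hubs of generation less than $R$. By \eqref{path} and Lemma~\ref{lcount}(i), the probability that it sends an arrow to generation $R$, or to a hub of generation at least $2$, is at most
\[
CL^R\big((\Lambda\lambda)^2\,\E z_o^{-\beta}+(\Lambda\lambda)^R\,\E(Y/z_o)\big)\le CL^R\big((\Lambda\lambda)^2Y^{-\beta}+(\Lambda\lambda)^R\big)=o(\lambda Y^{-\beta}).
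\]
If this does not happen and $\xi^o$ survives, then one of the finitely many arrows sent by the restricted process to an $\tL$-child of $o$ that is a hub starts a surviving infection. Since $o$ is not large, Lemma~\ref{ltame} shows that it is infected for a mean time at most $1+\lambda^\eps$ in the restricted process. Therefore
\[
\rho(\lambda)\le o(\lambda Y^{-\beta})+m\lambda(1+\lambda^\eps)\,\pp(w\text{ is a hub and }\xi^w\text{ survives}).
\]
Given $z_w=t$, the component of $o$ after deleting the edge $ow$ is independent of the descendants of $w$. Its law is within total variation distance $t/Y$ of a fixed law, the one with $y_o$ uniform on $[0,1]$. Take this as the law of $\kB$. The last probability, conditioned on $z_w=t$, is then at most $\min(Ce^{-ct},\hat\pi_\lambda(t)+t/Y)$. By \eqref{dens}, Proposition~\ref{pup} and the reverse Fatou lemma, $\limsup\rho(\lambda)/(\lambda Y^{-\beta})$ is finite and at most $C_*$.

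Together with \eqref{rholow}, this proves that the limit equals $C_*$ and that $C_*<\infty$. Finally, Propositions~\ref{plow} and \ref{pup} give $\Phi(t)\ge1-Ct$, so $C_*>0$. \hfill$\square$

\section{Proof of Theorem \ref{td}}
In this section $\lambda>0$ is fixed and constants may depend on it. By Lemma~\ref{ltree}, the diameter of $G_n$ is w.h.p. at most $C\log n$. So by Lemma~\ref{lcoup} there is a constant $A$ such that, with $a_n=n^A$, the event $\kC[0,a_n]$ holds w.h.p.

\subsection{Upper bound on the density}
This part also follows the general principle of \cite{JLM}. Fix $R$ and $t$. Let $J_v$ be the indicator that $\xi^v$ is alive at time $t$ or reaches distance $R$ from $v$. By duality, $|\xi_{t_n}|$ is stochastically dominated by $\sum_vJ_v$ for large $n$.

Given $G_n$, the variables $J_v$ and $J_{v'}$ are independent when $d(v,v')>2R$. By Theorem~\ref{loc}, this is the case for all but $o(n^2)$ pairs, in probability. By the same theorem and Chebyshev's inequality, $n^{-1}\sum_vJ_v$ converges in probability to the probability of the corresponding event on $T$. This tends to $\rho(\lambda)$ as $t\to\infty$ and then $R\to\infty$. Thus, for every $\delta>0$,
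\begin{equation}\label{dup}
\pp\big(|\xi_{t_n}|/n>\rho(\lambda)+\delta\big)\to0 .
\end{equation}

\subsection{Lower bound on the density}
Let $u$ be a uniform vertex of $G_n$. We show that
\begin{equation}\label{dlow}
\liminf_{n\to\infty}\pp(\xi^u_{a_n}\ne\varnothing)\ge\rho(\lambda).
\end{equation}
Fix $\delta\le1/2$ and let $N=\lfloor\delta n\rfloor$ and $H=\{1,\dots,N\}$. By Lemma~\ref{lfirst} with $\eta=\delta^{1-\chi}$, and by Theorem~\ref{loc} applied to larger and larger balls, $\xi^u$ infects a vertex of $H$ with probability at least $\rho(\lambda)-o(1)$. The event $u\in H$ has probability at most $\delta$. Suppose that $u\notin H$ and that $H$ is reached, first through an edge $e$.

Attach the Poisson processes to the labels of the edges rather than to their endpoints. Then $e$ is determined by $u$, these processes, the graph outside $H$, and the list of edges that enter $H$. By Theorem~\ref{urn}, this information is independent of $(B_j)_{j\le N}$ and of the edges inside $H$. Given all of these, the endpoints of the edges entering $H$ are i.i.d. with law
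\[
\nu_j=B_j\prod_{j<l\le N}(1-B_l),\qquad j\le N .
\]

Let $K$ be the number of vertices outside $H$, other than the one sending $e$, whose parent is in $H$. By \eqref{leaves}, w.h.p. $K\ge\delta^\chi n/5$, and we assume this. Let $\ell_j$ be the number of these vertices with parent $j$. It is conditionally Binomial$(K,\nu_j)$, so the conditional mean of $1/(1+\ell_j)$ is at most $1/(K\nu_j)$.

Consider the path in the spanning tree from the endpoint of $e$ to vertex $1$. Conditionally, it is independent of $(\ell_j)$ and contains $j$ with probability $B_j$. Apply \eqref{pass} along this path, with infection rate $\lambda\wedge\frac1{14}$. By \eqref{mom}, the probability that vertex $1$ is never infected is at most
\[
\frac C{\delta^\chi n}\sum_{j=2}^N\E\frac{B_j}{\nu_j}\le\frac C{\delta^\chi n}\sum_{j=2}^N(N/j)^\chi\le C\delta^{1-\chi}.
\]
By \eqref{mom} with $s=-1$ and Markov's inequality, w.h.p. $\nu_1\ge n^{-\chi}/\log n$, and hence w.h.p. $\ell_1\ge n^{(1-\chi)/2}$. So by \eqref{occ}, once vertex $1$ is infected, the process w.h.p. survives for a further time $a_n$. Letting $\delta\to0$ proves \eqref{dlow}.

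\subsection{Conclusion}
By passing to subsequences, we may assume that $t_n\le a_n$ for all $n$ or that $t_n>a_n$ for all $n$.

In the first case, duality and \eqref{dlow} give $\liminf\E|\xi_{t_n}|/n\ge\rho(\lambda)$. With \eqref{dup} this shows that $|\xi_{t_n}|/n\to\rho(\lambda)$ in probability. The theorem follows, since $\xi_{t_n}=\varnothing$ when $\tau_n\le t_n$.

In the second case, let $\xi'$ be the state at time $t_n$ of the process started from full occupancy at time $t_n-a_n$. By the first case, $|\xi'|/n\to\rho(\lambda)$ in probability. The event $\kC[t_n-a_n,t_n]$ holds w.h.p., and on it $\xi_{t_n}=\xi'$ whenever $\tau_n>t_n$. \hfill$\square$

\section{Proof of Theorem \ref{tt}}
For any $\lambda$, the probability that during $[0,1]$ there is no arrow and every vertex recovers is at least $e^{-C(\lambda)n}$. By \eqref{attr} and Markov's inequality, this gives the upper bound in the first statement. The lower bound in that statement follows from \eqref{rate} and monotonicity in $\lambda$. It remains to prove \eqref{rate}.

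\subsection{Lower bound on the extinction time}
Let $\lambda\le1/14$, $\delta\le1/2$ and $N=\lfloor\delta n\rfloor$. We use the notation of Lemma~\ref{ltree}. For $j\le N$, let $\ell_j$ be the number of children of $j$ that are larger than $N$. Let $\mathcal T_j$ be the tree formed by $j$, its descendants in $\{1,\dots,N\}$, and all their children. It has diameter at most $C\log(eW_j)$. Let $n_j$ be its number of vertices, and $w_j$ the number of these that are at most $N$.

The tree $\mathcal T_j$ contains $1+c_j$ disjoint subtrees: the star with center $j$ and $\ell_j$ leaves, and the trees $\mathcal T_i$ of the children $i\le N$ of $j$. Apply Lemma~\ref{lprod} and \eqref{startime} to each $\mathcal T_j$, and sum over $j$. This gives
\begin{equation}\label{tele}
\log\E[\tau_n\mid G_n]\ge\frac{\lambda^2}2\sum_{j\le N}\ell_j-CL\sum_{j\le N}X_j-C\sum_{j\le N}(1+c_j)\log n_j .
\end{equation}

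To bound the last sum, note that $1+c_j\le w_j\le W_j$ and that $w_j$ increases strictly along each path towards the root. Hence
\[
\sum_j(1+c_j)\frac{n_j}{w_j^3}\le\sum_{k\le N}(1+\ell_k)\sum_{j:\,k\in\mathcal T_j}w_j^{-2}\le2n .
\]
The weights $1+c_j$ sum to $2N-1$, so Jensen's inequality gives
\[
\sum_j(1+c_j)\log n_j\le3\sum_jX_j+2N\log(2n/N).
\]
Insert this in \eqref{tele}, and use \eqref{leaves} and Lemma~\ref{ltree}. We find that w.h.p.
\[
n^{-1}\log\E[\tau_n\mid G_n]\ge\delta\big(\lambda^2\delta^{\chi-1}/8-CL-C\log(1/\delta)\big).
\]
Choose $\delta=(KY)^{-1-\beta}$. Then $\lambda^2\delta^{\chi-1}=KL$ and $\log(1/\delta)\le C(L+\log K)$. For a large constant $K$, independent of $\lambda$, the right side is at least $2\delta L$. By \eqref{attr}, w.h.p.
\[
n^{-1}\log\tau_n\ge\delta L=K^{-1-\beta}\lambda^2Y^{-\beta}.
\]

\subsection{Upper bound on the extinction time}
Take $\eps=\eps_0$, let $\lambda$ be small, and put $\mathsf v=nY^{-\beta}$.

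\subsubsection{Removing the hubs}
With the notation of Lemma~\ref{ldeg}, let $M=M_D$, $Z=Z_D$ and $H_1=M_{\eps Y}\subset M$. That lemma gives w.h.p. $\sum_{H_1}\deg v\le C\mathsf v$ and $|Z|\le\lambda\mathsf v$. We fix such a graph.

Call an edge \emph{bad} if it is sent by a vertex of $Z$. Let $H_2$ be the set of vertices of $M\setminus H_1$ that meet more than $D$ bad edges, and let $H=H_1\cup H_2$. We have $D|H_2|\le2m|Z|$ and $\eps Y|H_1|\le C\mathsf v$, and the degrees in $H_2$ are at most $Y$. Therefore
\begin{equation}\label{vol}
\sum_{v\in H}\deg v\le C\mathsf v,\qquad D|H|\le C\lambda^\sigma\mathsf v .
\end{equation}

The graph $G'=G_n\setminus H$ is tame. To see this, form for each $v\in M\setminus H$ the star whose leaves are the vertices outside $Z$ that send an edge to $v$. These leaves are outside $M$ and send exactly one edge to $M$, so the stars are disjoint. All other edges at $v$ are bad, so there are at most $D$ of them. The vertices outside $M$ have degree at most $D$.

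For $u\notin H$, let $d^+(u)\le m$ be the number of edges sent by $u$ to $H$, and $d^-(u)$ the number of edges sent by $H$ to $u$. The latter edges are bad, so $d^-(u)\le D$. Put $b(u)=\lambda(d^+(u)+d^-(u))$, and let $b'$ be the restriction of $b$ to the stars. The leaves of the stars have $d^+=0$, and their centers lie in $Z$. By \eqref{vol},
\[
\|b\|^2\le2\lambda^2\Big(m\sum_{v\in H}\deg v+mD|H|\Big)\le C\lambda^2\mathsf v,\qquad\|b'\|^2\le2\lambda^2\big(m^2|Z|+mD|H|\big)\le C\lambda^{2+\sigma}\mathsf v .
\]
Let $P_s$ be the matrix of Lemma~\ref{ltame} for $G'$. Writing $P_s=Q_s+(P_s-Q_s)$ and using $\Lambda\lambda^\sigma\le1$, we get
\begin{equation}\label{quad}
\int_0^\infty(1+s)\langle b,P_sb\rangle\,ds\le3\|b\|^2+\Lambda\|b'\|^2\le C\lambda^2\mathsf v .
\end{equation}

\subsubsection{The cost of extinction}
Start from full occupancy at time $-n$. Let $(\zeta_s)$ be the process obtained by deleting, at positive times, all arrows that point into $H$. Put
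\[
X=\lambda\int_0^\infty\sum_{u\in\zeta_s}\#\{\text{edges between }u\text{ and }H\}\,ds .
\]
The deleted arrows are independent of $\zeta$. Given $\zeta$, with probability $e^{-X}$ none of them starts from an infected vertex, and in that case the true process equals $\zeta$.

For $u\in H$ we have $\pp(u\in\zeta_s)\le e^{-s^+}$, where $s^+=\max(s,0)$. For $u\notin H$, decomposing a path at its last exit from $H$ gives
\[
\pp(u\in\zeta_s)\le\sum_wP_{s+n}(w,u)+\int_{-n}^se^{-r^+}\sum_wb(w)P_{s-r}(w,u)\,dr .
\]
There are at most $m|H|$ edges inside $H$, and $\int_0^\infty e^{-(s-a)^+}ds=1+a$ for $a\ge0$. Hence
\[
\E X\le2\lambda m|H|+\int_n^\infty\langle\one,P_sb\rangle\,ds+\int_0^\infty(1+s)\langle b,P_sb\rangle\,ds .
\]
The first term is at most $C\lambda^2\mathsf v$, by \eqref{vol} and $D\ge1/\lambda$. The second is at most $\sqrt n\,\|b\|\Lambda/n$, which is bounded in $n$. With \eqref{quad}, we get $\E X\le C\lambda^2\mathsf v$ for large $n$.

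Moreover, $\pp(\zeta_{2n}\ne\varnothing)\le ne^{-n}+\pp(\tau_{G'}>n)$, which tends to $0$ by Lemma~\ref{ltame}. By Markov's inequality, for large $n$,
\[
\pp(\tau_n\le3n\mid G_n)\ge\E\big[e^{-X};\zeta_{2n}=\varnothing\big]\ge\tfrac14e^{-2\E X}.
\]
By \eqref{attr}, $\E[\tau_n\mid G_n]\le12n\exp(C\lambda^2\mathsf v)$. A last application of Markov's inequality gives the upper bound in \eqref{rate}. \hfill$\square$

\section{Appendix: Proof of Lemma \ref{lcount}}
Given its type and its position $z$, the mean density of the children of a vertex is at most $CK(z,z')$, where
\[
K(z,z')=z'^{\,\beta-1}z^{-\beta}\,\one(z'<z)+z^{-1}\one(z'>z).
\]

(i) For $z\in(\eta,Y]$ and $b\in\{1,\beta\}$,
\[
\int_\eta^YK(z,z')z'^{-b}dz'\le z^{-b}\log\frac Y\eta,\qquad\int_0^YK(z,z')dz'\le\frac{2Y}z,\qquad\int_0^\infty K(z,z')e^{-cz'}dz'\le Cz^{-\beta}.
\]
In the stopped tree, all vertices of a descending path, except possibly the last one, have position greater than $\eta$. To count vertices, use the second bound for the last step and the first bound with $b=1$ for the other steps. To count hubs, use the third bound for the last step and the first bound with $b=\beta$ for the other steps.

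(ii) Integrate \eqref{fam}, which is invariant under scaling, against $Ce^{-cz'}$. This bound also holds without the cut-off.

(iii) The degree of a non-hub is at most $m+1$ plus a Poisson variable of mean at most $\eps Y/2$. It exceeds $\eps Y$ with probability at most $Ce^{-cY}$. Let now $v$ be a non-target. Given $z_v$ and $\gamma_v$, the number of its $\tR$-children of degree greater than $D$ is Poisson. By \eqref{degtail}, its mean is at most
\[
C\frac{\gamma_v}{z_v}\int_0^\infty\min\Big(1,\frac{Y^2}{D^2z'^2}\Big)dz'\le C\gamma_v\frac YD .
\]
Given $z_v$, its $k$-th moment is therefore at most $C(Y/D)^k$. So $v$ has more than $D/2$ large children with conditional probability at most $C(Y/D^2)^k\le C\lambda^k$. Since $k$ is arbitrary, a union bound using (i) proves (iii).

(iv) The positions along a chain of $\tL$-children from the root tend to $0$. So the stopped tree contains a target, and $j(v)<\infty$ for all $v$. We distinguish three cases.

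If $\beta>1$, choose $b\in(1,\beta)$. Then $\int_0^\infty K(z,z')z'^{-b}dz'\le Cz^{-b}$. Since $e^{-cz}\le Cz^{-b}$, each generation has a finite mean number of hubs.

If $m=1$, every vertex lies in the $\tR$-family of a vertex of the unique chain of $\tL$-children from the root. By (ii), each generation again has finitely many hubs.

Finally let $\beta=1$ and $m\ge2$. Each $\tR$-child $u$ of a non-target $v$ has an $\tL$-child, which is a target with probability $\eta/z_u$, independently over $u$. The positions $z_u$ form a homogeneous Poisson process on a half-line, so $\sum_u1/z_u=\infty$. Thus $j(v)\le2$ almost surely. By (ii), only finitely many neighbors of $v$ are hubs. \hfill$\square$

\begin{thebibliography}{MMVY}
\bibitem[BBCS1]{BBCS1} N. Berger, C. Borgs, J. T. Chayes, A. Saberi. On the spread of viruses on the internet. \emph{Proc. 16th ACM-SIAM Symposium on Discrete Algorithms} (2005).
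\bibitem[BBCS2]{BBCS2} N. Berger, C. Borgs, J. T. Chayes, A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. \emph{Ann. Probab.} 42 (2014), 1--40.
\bibitem[C]{Can} V. H. Can. Metastability for the contact process on the preferential attachment graph. \emph{Internet Math.} (2017). arXiv:1502.05633.
\bibitem[CD]{CD} S. Chatterjee, R. Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. \emph{Ann. Probab.} 37 (2009), 2332--2356.
\bibitem[CMMV]{CMMV} M. Cranston, T. Mountford, J.-C. Mourrat, D. Valesin. The contact process on finite homogeneous trees revisited. \emph{ALEA} 11 (2014). arXiv:1403.5927.
\bibitem[GHHR]{GHHR} A. Garavaglia, R. S. Hazra, R. van der Hofstad, R. Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551.
\bibitem[GG]{GG} P. Gracar, A. Grauer. The contact process on scale-free geometric random graphs. arXiv:2208.08346.
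\bibitem[HD]{HD} X. Huang, R. Durrett. The contact process on periodic trees. \emph{Electron. Commun. Probab.} 25 (2020). arXiv:1909.10441.
\bibitem[JLM]{JLM} B. Jahnel, L. L\"uchtrath, C. M\"onch. Phase transitions for contact processes on sparse random graphs via metastability and local limits. arXiv:2505.22471.
\bibitem[L]{L} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem[LMSV]{LMSV} A. Linker, D. Mitsche, B. Schapira, D. Valesin. The contact process on random hyperbolic graphs: metastability and critical exponents. \emph{Ann. Probab.} 49 (2021).
\bibitem[MMVY]{MMVY} T. Mountford, J.-C. Mourrat, D. Valesin, Q. Yao. Exponential extinction time of the contact process on finite graphs. \emph{Stochastic Process. Appl.} 126 (2016). arXiv:1203.2972.
\bibitem[MVY]{MVY} T. Mountford, D. Valesin, Q. Yao. Metastable densities for the contact process on power law random graphs. \emph{Electron. J. Probab.} 18 (2013), no. 103.
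\bibitem[SV]{SV} B. Schapira, D. Valesin. Extinction time for the contact process on general graphs. \emph{Probab. Theory Related Fields} 169 (2017). arXiv:1509.04133.
\end{thebibliography}

\end{document}
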